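\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rema}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\newcommand{\pf}{{\it Proof:} \hspace{.2cm}}
\newcommand{\pfbox}{\hspace*{\fill}\mbox{$\rule{1ex}{1.4ex}$}}
\newcommand{\g}{\mathfrak{g}}

\begin{document}

\begin{center}
{\Large\bf Factorization of formal exponentials\\[2pt]
by a linear projection}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Suppose that a Lie algebra $\g$ in characteristic zero is the direct
sum of two subspaces $\g^-$ and $\g^+$. Barron, Huang and Lepowsky
proved that for $h^\pm\in\g^\pm[[s,t]]$, the formal exponential
$e^{sh^-+th^+}$ factors uniquely as $e^{sg^-}e^{tg^+}$ with
$g^\pm\in\g^\pm[[s,t]]$. We give a short proof of their theorem,
including the lowest order terms, in which no equation has to be
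solved by recursion or iteration. The Poincar\'e-Birkhoff-Witt theorem
provides a linear projection $\Pi:U(\g)\to\g$, and the factors are
read off from the formula $sg^-+tg^+=\Pi(e^{sh^-+th^+})$. The same
projection gives formal algebraic uniformization and its version for
$\mathbb{Z}$-graded Lie algebras.
\end{abstract}

\section{Introduction}

The Campbell-Baker-Hausdorff theorem combines two formal exponentials
into one: $e^xe^y=e^{C(x,y)}$, where $C(x,y)$ is a Lie series. The
factorization theorem of Barron, Huang and Lepowsky (\cite{BHL},
Theorem 3.1) says that this operation can be reversed along any vector
space decomposition $\g=\g^-\oplus\g^+$ of a Lie algebra in
characteristic zero. That is, for commuting formal variables $s$ and
$t$,
\[
C:s\g^-[[s,t]]\times t\g^+[[s,t]]\longrightarrow
s\g^-[[s,t]]\oplus t\g^+[[s,t]]
\]
is bijective. Here $\g$ may be infinite-dimensional, and $\g^\pm$ need
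not be subalgebras. The theorem underlies the formal uniformization of
sewn spheres and superspheres in conformal field theory.

In this note we prove the theorem (Theorem \ref{main} below) by
writing down the inverse of $C$. There is a linear projection $\Pi$ of
the universal enveloping algebra $U(\g)$ onto $\g$ such that
\[
\Pi(e^xe^y)=x+y
\]
whenever $x$ and $y$ are series without constant term and with
coefficients in $\g^-$ and $\g^+$, respectively. Thus
$h\mapsto\Pi(e^h)$ is a left inverse of $C$. This left inverse is
injective, because $\Pi(e^h)$ is $h$ plus terms of higher order, and
an injective left inverse is a two-sided inverse. Apart from one
expansion to second order, this is the entire proof.

The proof in \cite{BHL} determines the factors by a double recursion
on the powers of $s$ and $t$. The simplest earlier proof known to us
is that of Ebrahimi-Fard, Guo and Manchon (\cite{EGM}, Proposition 1,
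Theorem 4 and Section 4), which works more generally for complete
filtered algebras. They show that a map built from the
Campbell-Baker-Hausdorff series is a contraction, obtain the factors
as the limit of its iterates, prove injectivity by an order estimate,
and check by induction and passage to the limit that the factors have
the required divisibility by $s$ and $t$. Of these four steps we
retain only the order estimate, and we need it only for the powers
$h^k$ of a single element. In place of the other three we use the
Poincar\'e-Birkhoff-Witt theorem. This linear statement is already
present in the formulation of the problem, since it is what embeds
$\g$ in the algebra where the exponentials are multiplied. We never
examine the terms of the Campbell-Baker-Hausdorff series, and even the
fact that $C(x,y)$ has coefficients in $\g$ can be recovered from
$\Pi$ in a few lines (Remark \ref{noCBH}).

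The ingredients have a history. The decomposition of $U(\g)$ that
defines $\Pi$ is classical. It appears in Remark 3.9 of \cite{BHL},
where a different projection is used to reprove the uniqueness of the
factors; our observation is that projecting onto $\g$ also gives their
existence. For $\g^+=0$, $\Pi$ is the canonical projection studied by
Solomon \cite{S}, which Chapoton and Patras \cite{CP} applied to an
exponential to obtain the pre-Lie Magnus expansion. The idea that the
exponents in a product of exponentials depend linearly on the product
is present in Sch\"utzenberger's factorization along an ordered basis
(see \cite{R}, \cite{DDH}). When $\g^\pm$ are subalgebras, group-like
elements have been factored by means of the coalgebra isomorphism
$U(\g^-)\otimes U(\g^+)\cong U(\g)$; see \cite{AN}, and \cite{EMM} for
the setting of classical $r$-matrices.

Section 2 recalls the two classical theorems just mentioned and
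constructs $\Pi$. Section 3 contains the proof of the factorization
theorem, followed by formal algebraic uniformization and the
universality of the resulting series. Section 4 treats
$\mathbb{Z}$-graded Lie algebras.

\section{The Poincar\'e-Birkhoff-Witt projection}

Throughout, $\g=\g^-\oplus\g^+$ is a Lie algebra over a field of
characteristic zero, decomposed as a vector space, with projections
$\pi^\pm:\g\to\g^\pm$. Linear maps are applied to formal power series
coefficient by coefficient. We write $L$ and $L^\pm$ for the spaces of
series without constant term in $\g[[s,t]]$ and $\g^\pm[[s,t]]$, so
that $L=L^-\oplus L^+$. For $h\in L$, the exponential $e^h$ is defined
in $U(\g)[[s,t]]$.

Let $U_n\subset U(\g)$ be spanned by the products of at most $n$
elements of $\g$, with $U_{-1}=0$, and let
$S(\g)=\bigoplus_{n\ge0}S^n(\g)$ be the symmetric algebra. The
Poincar\'e-Birkhoff-Witt theorem (\cite{B}, Chapter I, \S2.7) states
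that multiplication induces isomorphisms $S^n(\g)\to U_n/U_{n-1}$. In
particular, $\g\subset U(\g)$. The Campbell-Baker-Hausdorff theorem
(see \cite{R}) states that $\log(e^ae^b)$ is a Lie series in $a$ and
$b$. We use only the consequence that
\begin{equation}\label{CBH}
C(x,y):=\log(e^xe^y)\in L\qquad\mbox{for } x,y\in L .
\end{equation}

\begin{lem}\label{projection}
There is a linear map $\Pi:U(\g)\to\g$, equal to the identity on $\g$,
such that $\Pi(x^iy^j)=0$ for $x\in\g^-[[s,t]]$, $y\in\g^+[[s,t]]$ and
$i+j\ne1$. Consequently,
\begin{equation}\label{key}
\Pi(e^xe^y)=x+y\qquad\mbox{for } x\in L^-,\ y\in L^+ .
\end{equation}
\end{lem}

\pf Since $S(\g)=S(\g^-)\otimes S(\g^+)$, we may define a linear map
$\Phi:S(\g)\to U(\g)$ by
\begin{equation}\label{Phi}
\Phi(a_1\cdots a_i\,b_1\cdots b_j)=\frac{1}{i!\,j!}\sum_{\sigma,\tau}
a_{\sigma(1)}\cdots a_{\sigma(i)}\,b_{\tau(1)}\cdots b_{\tau(j)},
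\end{equation}
where $a_k\in\g^-$, $b_k\in\g^+$, and $\sigma$, $\tau$ run over the
permutations of $i$ and $j$ letters. It induces the isomorphisms
$S^n(\g)\to U_n/U_{n-1}$, so it is bijective, and it is the identity
on $\g$. Let $\Pi$ be $\Phi^{-1}$ followed by the projection of
$S(\g)$ onto $S^1(\g)=\g$. Being multilinear, (\ref{Phi}) remains true
for series. Hence $\Phi^{-1}(x^iy^j)$ is the product $x^iy^j$ formed
in $S(\g)[[s,t]]$, whose coefficients lie in $S^{i+j}(\g)$. \pfbox

\section{Factorization and uniformization by projection}

We now prove the theorem of Barron, Huang and Lepowsky, together with
the formula for the inverse. Set
\[
V=s\g^-[[s,t]]\oplus t\g^+[[s,t]].
\]

\begin{thm}[The Factorization Theorem]\label{main}
The map $C$ restricts to a bijection
$s\g^-[[s,t]]\times t\g^+[[s,t]]\to V$. For
$g^\pm,h^\pm\in\g^\pm[[s,t]]$,
\begin{equation}\label{inverse}
e^{sg^-}e^{tg^+}=e^{sh^-+th^+}
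\quad\Longleftrightarrow\quad
sg^-+tg^+=\Pi(e^{sh^-+th^+}).
\end{equation}
We have
\begin{equation}\label{lowC}
C(sg^-,tg^+)=sg^-+tg^++\tfrac12 st[g^-,g^+]+stq,
\end{equation}
and when the conditions in (\ref{inverse}) hold,
\begin{eqnarray}
g^-&=&h^-+\tfrac12 t\,\pi^-([h^+,h^-])+tr^-,\label{low-}\\
g^+&=&h^++\tfrac12 s\,\pi^+([h^+,h^-])+sr^+,\label{low+}
\end{eqnarray}
where $q\in\g[[s,t]]$ and $r^\pm\in\g^\pm[[s,t]]$ have no constant
term.
\end{thm}

\pf Define $F:L\to L$ by
\[
F(h)=\Pi(e^h)=h+\sum_{k\ge2}\frac{\Pi(h^k)}{k!}.
\]
This map is injective. Indeed, let $h_1\ne h_2$, and let $n$ be the
least total degree in $s$ and $t$ occurring in $h_1-h_2$. For $k\ge2$,
the difference
$h_1^k-h_2^k=\sum_{i=0}^{k-1}h_1^i(h_1-h_2)h_2^{k-1-i}$ has only terms
of degree greater than $n$. So $F(h_1)-F(h_2)$ has the same nonzero
part of degree $n$ as $h_1-h_2$.

By (\ref{CBH}) and (\ref{key}), $F(C(x,y))=x+y$ for $x\in L^-$ and
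$y\in L^+$. Since $F$ is injective, for $h\in L$ we get
\begin{equation}\label{iff}
C(x,y)=h\quad\Longleftrightarrow\quad x+y=F(h).
\end{equation}
Thus $C:L^-\times L^+\to L$ is bijective, with inverse
$h\mapsto(\pi^-F(h),\pi^+F(h))$, and (\ref{inverse}) holds.

For the remaining assertions we compute modulo the ideal of
$U(\g)[[s,t]]$ generated by $s^2t$ and $st^2$. Let
$a\in\g^-[[s,t]]$ and $b\in\g^+[[s,t]]$. The only products of factors
$sa$ and $tb$ that can survive are the powers of $sa$, the powers of
$tb$, and $st\,ab$ and $st\,ba$. Therefore
\begin{equation}\label{second}
e^{sa+tb}\equiv e^{sa}e^{tb}+\tfrac12 st[b,a].
\end{equation}
Applying $\Pi$ gives $F(sa+tb)\equiv sa+tb+\frac12st[b,a]$, and the
two components of this congruence are (\ref{low-}) and (\ref{low+}),
multiplied by $s$ and $t$ respectively. Also, (\ref{second}) gives
\[
e^{sa}e^{tb}\equiv e^{sa+tb}+\tfrac12st[a,b]
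\equiv e^{sa+tb+\frac12st[a,b]},
\]
and taking logarithms yields (\ref{lowC}). Since $st\g[[s,t]]\subset V$,
these formulas show that $C(sa,tb)$ and $F(sa+tb)$ lie in $V$. Hence
$C$ and its inverse restrict as asserted. \pfbox

\begin{rema}\label{noCBH}
{\em The Campbell-Baker-Hausdorff theorem entered only through
(\ref{CBH}), and this too follows from Lemma \ref{projection}. Let
$\Delta$ be the usual comultiplication of $U(\g)$, and call
$u\in U(\g)[[s,t]]$ {\it group-like} if its constant term is $1$ and
$\Delta u=u\otimes u$. Products of exponentials of elements of $L$ are
group-like. Suppose that $u\ne v$ are group-like, and let $c\ne0$ be
the coefficient of a monomial of least total degree in $u-v$. The
identity
\[
\Delta(u-v)=(u-v)\otimes u+v\otimes(u-v)
\]
gives $\Delta c=c\otimes1+1\otimes c$, so $c\in\g$. (This is
Friedrichs' criterion: $\Delta$ followed by multiplication doubles $c$
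and acts on $U_n/U_{n-1}$ as $2^n$, so $c$ lies in $U_1$ and has no
scalar part.) Then $\Pi(c)=c\ne0$, and $\Pi(u)\ne\Pi(v)$. In view of
(\ref{key}), every group-like $u$ therefore equals $e^xe^y$ with
$x=\pi^-\Pi(u)$ and $y=\pi^+\Pi(u)$. For the decomposition
$\g=\g\oplus0$, this says that $\log u\in L$, which gives (\ref{CBH}).}
\end{rema}

\begin{rema}\label{several}
{\em The proofs of Lemma \ref{projection} and of (\ref{iff}) apply to
any set of commuting formal variables and to any finite ordered
decomposition $\g=\g^1\oplus\cdots\oplus\g^r$; in (\ref{Phi}) one
symmetrizes within each summand. Thus each $e^h$, $h\in L$, is
uniquely a product $e^{x_1}\cdots e^{x_r}$, where $x_i\in L$ has
coefficients in $\g^i$, and $x_1+\cdots+x_r=\Pi(e^h)$.}
\end{rema}

The next result is Corollary 3.12 of \cite{BHL}, again with a formula
for the solution.

\begin{cor}[Formal Algebraic Uniformization]\label{unif}
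The equation
\[
e^{tg^+}e^{sg^-}=e^{s\Psi^-}e^{t\Psi^+}
\]
defines a bijection $(tg^+,sg^-)\mapsto(s\Psi^-,t\Psi^+)$ from
$t\g^+[[s,t]]\times s\g^-[[s,t]]$ to
$s\g^-[[s,t]]\times t\g^+[[s,t]]$. It is given by
\begin{equation}\label{Psi}
s\Psi^-+t\Psi^+=\Pi(e^{tg^+}e^{sg^-}),
\end{equation}
and modulo $s^2t$ and $st^2$ this equals $sg^-+tg^++st[g^+,g^-]$.
\end{cor}

\pf Apply Theorem \ref{main} as stated, and again with $(s,\g^-)$ and
$(t,\g^+)$ interchanged. Each side of the equation then parametrizes
$\{e^h\mid h\in V\}$ bijectively, which proves the first assertion.
Formula (\ref{Psi}) follows from (\ref{key}). For the last assertion,
apply $\Pi$ to
$e^{tg^+}e^{sg^-}\equiv e^{sg^-}e^{tg^+}+st[g^+,g^-]$. \pfbox

\medskip

We also recover the description of the factors by universal series
(\cite{BHL}, Theorem 3.6 and Corollary 3.13). By a {\it word} in $a$
and $b$ we mean an expression formed from these letters by brackets
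and the operators $\pi^\pm$.

\begin{cor}\label{words}
There are series of words, independent of $\g$ and its decomposition,
of the form
\[
a+b+\tfrac12[b,a]+\cdots\qquad\mbox{and}\qquad a+b+[b,a]+\cdots,
\]
whose values at $(a,b)=(x,y)\in L^-\times L^+$ are $\Pi(e^{x+y})$ and
$\Pi(e^ye^x)$, respectively. Each omitted word has at least three
letters and contains both $a$ and $b$.
\end{cor}

\pf Let $\mathfrak{f}=\mathfrak{f}^-\oplus\mathfrak{f}^+$ be the free
Lie algebra with a vector space decomposition on generators
$a\in\mathfrak{f}^-$ and $b\in\mathfrak{f}^+$. It is spanned by the
words and is graded by the numbers of $a$'s and $b$'s. Its projection
$\Pi$ preserves this grading because $\Phi$ does. Take the series
\[
\sum_{n\ge0}\frac{\Pi((a+b)^n)}{n!}\qquad\mbox{and}\qquad
\sum_{i,j\ge0}\frac{\Pi(b^ja^i)}{i!\,j!}.
\]
They have the stated form, since $\Pi(ab)=0$, $\Pi(ba)=[b,a]$ and
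$\Pi(a^n)=\Pi(b^n)=0$ for $n\ne1$. The substitution $a\mapsto x$,
$b\mapsto y$ gives a homomorphism $\mathfrak{f}\to\g[[s,t]]$ commuting
with $\pi^\pm$. Its extension $U(\mathfrak{f})\to U(\g)[[s,t]]$
commutes with $\Pi$, as one sees on the spanning elements (\ref{Phi}).
So the series have the stated values. \pfbox

\medskip

Problems 3.2, 3.7 and 3.14 of \cite{BHL} ask for closed forms for the
inverse of $C$ and for these series. Formulas (\ref{inverse}) and
(\ref{Psi}) reduce all three to the evaluation of one linear map, but
they do not list the coefficients of individual words. What remains is
the following:

\begin{prob}
{\em Give an explicit expression for $\Pi$ on a product of elements of
$\g$ in terms of brackets and $\pi^\pm$, extending Solomon's formula
\cite{S} for the case $\g^+=0$.}
\end{prob}

\section{An application to $\mathbb{Z}$-graded Lie algebras}

Let $\mathfrak{p}=\bigoplus_{j\in\mathbb{Z}}\mathfrak{p}_j$ be a graded
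Lie algebra, with negative and positive parts $\mathfrak{p}^-$ and
$\mathfrak{p}^+$. Choose $p_j\in\mathfrak{p}_j$ for $j\ne0$, and using
commuting formal variables $\mathcal{A}_j$ and $\mathcal{B}_m$, put
\[
g^+=\sum_{j>0}\mathcal{A}_jp_j,\qquad g^-=\sum_{m<0}\mathcal{B}_mp_m .
\]
The three-term factorization below is obtained in Corollary 4.1 of
\cite{BHL} by factoring twice and specializing $s$ and $t$. Here a
single projection suffices, namely the map $\Pi$ of Remark
\ref{several} for the ordered decomposition
$\mathfrak{p}=\mathfrak{p}^-\oplus\mathfrak{p}^+\oplus\mathfrak{p}_0$.

\begin{cor}\label{graded}
There is exactly one triple $\Psi^-,\Psi^+,\Psi^0$ of series in the
$\mathcal{A}_j$ and $\mathcal{B}_m$, without constant term and with
coefficients in $\mathfrak{p}^-,\mathfrak{p}^+,\mathfrak{p}_0$
respectively, satisfying
\[
e^{g^+}e^{g^-}=e^{\Psi^-}e^{\Psi^+}e^{\Psi^0}.
\]
These series are the three components of
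\[
\Pi(e^{g^+}e^{g^-})=g^-+g^+
+\sum_{j>0>m}\mathcal{A}_j\mathcal{B}_m[p_j,p_m]+\mathcal{P},
\]
where each monomial in $\mathcal{P}$ has total degree at least three
and involves both an $\mathcal{A}_j$ and a $\mathcal{B}_m$.
\end{cor}

\pf Apply Remark \ref{several} to $h=C(g^+,g^-)$. In
$\sum_{k,l}\Pi((g^+)^k(g^-)^l)/(k!\,l!)$, the terms with $k=0$ or
$l=0$ add up to $g^-+g^+$. The term with $k=l=1$ is $[g^+,g^-]$,
because $\Pi(g^-g^+)=0$. The others form $\mathcal{P}$. \pfbox

\medskip

For the Virasoro algebra and for Grassmann envelopes of the $N=1$
Neveu-Schwarz algebra, Corollary \ref{graded} gives the sewing
identities of Huang and of Barron discussed in Section 4 of
\cite{BHL}.

\end{document}
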